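\documentclass[12pt, twoside, reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Powers plus almost primes: a conjecture of Erd\H os over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H os expected that, for every $r$, some arithmetic progression of odd integers contains no sum of a power of $2$ and an integer with at most $r$ distinct prime factors. We prove the corresponding statement in $\F_q[t]$ for every $q$ and every nonconstant base, and show that it fails for polynomials over a number field. We also find an asymptotic formula for the largest $r$ attainable with a modulus of degree at most $n$. The same construction settles the polynomial forms of three related problems. Over the integers all four problems remain open.
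\end{abstract}

\section{Introduction}

In 1934, Romanoff \cite{Romanoff} proved that the sums of a prime and a power of $2$ have positive lower density. In 1950, Erd\H os \cite{Erdos1950} introduced covering systems and used them to find a progression of odd integers containing no such sum. He believed that a covering system with distinct moduli can have arbitrarily large least modulus, and this led him to the following statement.

\medskip
{\bf Conjecture A.} {\it For every $r$, there is an infinite arithmetic progression of odd integers with no term of the form $2^k+u$, where $u$ has at most $r$ distinct prime factors.}
\medskip

In 2015, Hough \cite{Hough} showed that the least modulus is bounded (see also \cite{BBMST}). Recently, Balister and Walker Mackay \cite{BWM} bounded the number of times that the integers can be covered when each modulus is used at most $s$ times. These results close Erd\H os's route but leave Conjecture A undecided, because $2$ may have the same order modulo many primes.

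Three other open problems also concern coverings of an exponent.
\begin{itemize}
\item Erd\H os asked whether every large odd integer is a squarefree number plus a power of $2$; see Granville and Soundararajan \cite{GS}.
\item Chen \cite{Chen} conjectured that for each $j$ there are infinitely many odd $a$ such that every $a^j-2^k$ has at least two distinct prime factors; see \cite{Chen,FFK,WuSun} for the known cases.
\item Filaseta and Southwick \cite{FS} found primes that become composite when any digit, including any leading zero, is changed. Their result holds in base $10$ and several other bases, and is not known in every base.
\end{itemize}

In this paper, we settle all four problems for polynomials over a finite field. We do not settle them over $\mathbb Z$. In the polynomial setting, Shparlinski and Weingartner \cite{SW} proved an analogue of Romanoff's theorem. The closest earlier construction that we know is that of Filaseta and Mossinghoff \cite{FM}, who used coverings to find polynomials over $\F_2$ at distance at least $4$ from every irreducible polynomial.

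Throughout, $q$ is a power of a prime $p$, and $g\in\F_q[t]$ has degree $\delta\ge1$. A \emph{prime} of a polynomial ring is a monic irreducible polynomial. We write $\omega(f)$ for the number of distinct primes dividing $f$, with $\omega(0)=\infty$. A class $a\pmod m$ is \emph{reduced} if $(a,m)=1$.

\begin{theorem}\label{main}
Let $r\ge1$, and let $\mathcal C$ be a finite set of nonzero polynomials in $\F_q[t]$. There is a reduced class $a\pmod m$ such that, for every $f\equiv a\pmod m$ and every $k\ge0$, the following hold.

(i) For each $c\in\mathcal C$, at least $r$ primes $\pi$ satisfy $\pi^r\mid f-cg^k$.

(ii) For each $1\le j\le r$, we have $\omega(f^j-g^k)\ge r$ and $\omega(f^jg^k-1)\ge r$.
\end{theorem}

Part (ii) contains the polynomial form of Chen's conjecture. The next two corollaries give Conjecture A in $\F_q[t]$ and answer the other two questions.

\begin{corollary}\label{corA}
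For every $r$, there is a reduced class in $\F_q[t]$ with no member of the form $g^k+u$, where $\omega(u)\le r$ or $u$ is squarefree.
\end{corollary}

Every polynomial has a unique expansion $\sum_{k\ge0}c_kg^k$ with $\deg c_k<\delta$. We call all the $c_k$, including the leading zeros, its digits in base $g$.

\begin{corollary}\label{cordigit}
As $n\to\infty$, a positive proportion of the primes of degree $n$ become reducible whenever one of their digits in base $g$ is changed.
\end{corollary}

In characteristic zero the answer is different.

\begin{theorem}\label{zero}
Let $K$ be a number field and let $g\in K[t]$ be nonconstant. There is an $r_0=r_0(K,g)$ such that every class $a\pmod m$ in $K[t]$, with $m\ne0$, contains a polynomial $g^k+u$ with $\omega(u)\le r_0$.
\end{theorem}

We return to $\F_q[t]$ and ask how large the modulus has to be. Let $R(n)$ be the largest $r$ for which some reduced class $a\pmod m$ with $\deg m\le n$ satisfies
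$$\omega(f-g^k)\ge r\qquad\text{for all } f\equiv a \pmod m \text{ and all } k\ge0 .$$
For a prime $\pi\nmid g$, let $e(\pi)$ be the multiplicative order of $g$ modulo $\pi$. Such a prime divides $f-g^k$ for a proportion at most $1/e(\pi)$ of the exponents $k$. So it is natural to compare $R(n)$ with
$$B(n)=\max_{\mathcal S}\sum_{\pi\in\mathcal S}\frac1{e(\pi)},$$
where $\mathcal S$ runs over the sets of primes not dividing $g$ whose degrees sum to at most $n$.

\begin{theorem}\label{asym}
We have $B(n)\le2\sqrt{\delta n}$ and
$$B(n)-O(n^{3/8})\le R(n)\le B(n)+1 .$$
\end{theorem}

Call $\theta\in(0,1)$ \emph{admissible} if, as $y\to\infty$, there are $y^{1-o(1)}$ rational primes $\ell\le y$ such that $\ell-1$ has no prime factor exceeding $y^\theta$. Baker and Harman \cite{BH} proved that $0.2961$ is admissible.

\begin{theorem}\label{size}
If $\theta$ is admissible, then $B(n)\ge n^{(1-\theta)/(2-\theta)-o(1)}$.
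\end{theorem}

\begin{corollary}\label{corsize}
We have $R(n)\sim B(n)$. For all large $n$,
$$n^{0.413}\le R(n)\le2\sqrt{\delta n}+1,$$
and there is a prime $f$ of degree $n$ with $\omega(f-g^k)\ge n^{0.413}$ for every $k\ge0$.
\end{corollary}

By comparison, a typical polynomial of degree $n$ has about $\log n$ prime factors. According to a recent preprint \cite{OpenAI}, every $\theta\in(0,1)$ is admissible. No result above depends on this, but it identifies the exact exponent.

\begin{corollary}\label{corsharp}
If every $\theta\in(0,1)$ is admissible, then $R(n)=n^{1/2+o(1)}$. Equivalently, the least $n$ with $R(n)\ge r$ is $r^{2+o(1)}$.
\end{corollary}

Our results suggest two further questions.

\begin{problem}
Does every $f\in\F_q[t]$ of degree $n$ satisfy $\omega(f-g^k)\le n^{1/2+o(1)}$ for some $k\ge0$?
\end{problem}

\begin{problem}
Given $r$, is there a class in $\F_q[t]$ whose members satisfy $\omega(f-g^k-g^l)>r$ for all $k,l\ge0$?
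\end{problem}

The proofs use the fact that $g$ has the same order $e$ modulo many primes whenever $q$ has small order modulo $e$. There are enough of these primes for randomly chosen residue classes to cover every exponent many times. Several primes of the same order were used in explicit coverings in \cite{WuSun,FS}, and random classes were used to construct multiple covers in \cite{BWM}. For Theorem \ref{size} we multiply together primes $\ell$ with $\ell-1$ smooth. This device is due to Erd\H os \cite{Erdos1935}; see \cite{MRS} for related work on sums of reciprocals of orders.

Implied constants may depend on $q$ and $g$. We write $\Phi_e$ for the $e$th cyclotomic polynomial. We use the prime polynomial theorem for progressions (see \cite[Chapter 4]{Rosen}): a reduced class modulo $m$ contains
\begin{equation}\label{ppt}
\frac{q^n}{n\,|(\F_q[t]/m)^\times|}+O\big((1+\deg m)\,q^{n/2}\big)
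\end{equation}
primes of degree $n$.

Section \ref{secmain} treats Theorem \ref{main} and its corollaries, and Section \ref{seczero} treats number fields. The estimates for $R(n)$ and $B(n)$ are proved in Section \ref{secsize}.

\section{Proofs of Theorem \ref{main} and its corollaries}\label{secmain}

We need two lemmas.

\begin{lemma}\label{count}
Let $e\ge1$.

(i) The degrees of the primes $\pi$ with $e(\pi)=e$ sum to at most $\delta\varphi(e)$.

(ii) If $e\mid q^D-1$, where $D\ge1$, then there are at least $\varphi(e)/D$ such primes.
\end{lemma}

\begin{proof}
Every such prime divides $\Phi_e(g)$, which has degree $\delta\varphi(e)$. This gives (i).

Let $e\mid q^D-1$. Then $p\nmid e$, so $\Phi_e$ has $\varphi(e)$ distinct roots. They have order $e$ and lie in $\F_{q^D}$. Hence $\Phi_e$ has at least $\varphi(e)/D$ distinct irreducible factors $\psi$ over $\F_q$. The polynomials $\psi(g)$ are nonconstant. They are pairwise coprime, as one sees by substituting $g$ into a B\'ezout identity. Choose a prime factor $\pi$ of each. The residue of $g$ modulo $\pi$ is a root of the corresponding $\psi$, so $e(\pi)=e$.
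\end{proof}

The second lemma is the lower tail form of Chernoff's inequality.

\begin{lemma}\label{chernoff}
Let $X$ be a sum of independent random variables with values in $\{0,1\}$, and let $\mu=\mathbb EX>0$. Then, for $v>0$,
$$\mathbb P(X\le\mu-v)\le\exp\big(-v^2/(2\mu)\big).$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P\ge r$ be a power of $p$, and put $s=|\mathcal C|+r$. We look for a positive integer $L$ and a finite set $\mathcal Q$ of primes with these properties:

(a) $L$ has no prime factor $\le r$;

(b) every $\pi\in\mathcal Q$ divides $g^L-1$ and divides no member of $\mathcal C$;

(c) $\displaystyle\sum_{\pi\in\mathcal Q}\frac1{e(\pi)}\ge8sP\big(r+\log(sPL)\big)$.

\medskip
We first deduce the theorem from (a)--(c). Put $N=PL$. For $\pi\in\mathcal Q$ we have $e(\pi)\mid L$ and
\begin{equation}\label{frob}
g^{Pe(\pi)}-1=\big(g^{e(\pi)}-1\big)^P\equiv0\pmod{\pi^r}.
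\end{equation}

Let $\mathcal T$ be the disjoint union of $\mathcal C$ and $\{1,\dots,r\}$, so that $|\mathcal T|=s$. For each $\pi\in\mathcal Q$, choose a label $\tau_\pi\in\mathcal T$ and an exponent $k_\pi\in\{0,\dots,N-1\}$, all uniformly and independently. Let $k\in\mathbb Z/N\mathbb Z$. For $c\in\mathcal C$, say that $\pi$ \emph{covers} $(c,k)$ if
$$\tau_\pi=c\quad\text{and}\quad k_\pi\equiv k\pmod{Pe(\pi)}.$$
For $1\le j\le r$, say that $\pi$ \emph{covers} $(j,k)$ if
$$\tau_\pi=j\quad\text{and}\quad jk_\pi\equiv k\pmod{e(\pi)}.$$
The first event has probability $1/(sPe(\pi))$. By (a), the second has probability $1/(se(\pi))$.

Fix a pair $(\tau,k)$, and let $X$ be the number of primes that cover it. Then $X$ is a sum of independent indicators, and by (c) its mean satisfies $\mu\ge8(r+\log(sN))$. Lemma \ref{chernoff} gives
$$\mathbb P(X<r)\le\mathbb P(X\le\mu/2)\le \exp(-\mu/8)<\frac1{sN}.$$
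There are $sN$ pairs. So we can fix the labels and exponents in such a way that every pair is covered by at least $r$ primes.

Let $m=\prod_{\pi\in\mathcal Q}\pi^r$, and use the Chinese remainder theorem to choose $a$ with
$$a\equiv\begin{cases}cg^{k_\pi}\pmod{\pi^r}&\text{if }\tau_\pi=c\in\mathcal C,\\ g^{k_\pi}\pmod{\pi^r}&\text{if }\tau_\pi\in\{1,\dots,r\}.\end{cases}$$
By (b), $(a,m)=1$.

Let $f\equiv a\pmod m$ and $k\ge0$. If $\pi$ covers $(c,k)$, then $\pi^r\mid f-cg^k$ by \eqref{frob}. If $\pi$ covers $(j,k)$, then $\pi\mid f^j-g^k$. If $\pi$ covers $(j,-k)$, then $\pi\mid f^jg^k-1$. This gives (i) and (ii).

\medskip
We now construct $L$ and $\mathcal Q$. Let $h$ be large, and let $D$ be the product of the first $h$ rational primes. Then $D$ has $2^h$ divisors, and $D\le2^{h^2}$ by Bertrand's postulate.

By Zsigmondy's theorem \cite{Zsig}, for every $d>6$ there is a rational prime $\ell_d$ modulo which $q$ has order $d$. These primes are distinct, and $\ell_d>d$. Put
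$$L=\prod_{d\mid D,\ d>r+6}\ell_d .$$
Then (a) holds, $L\mid q^D-1$, and $L$ has at least $2^h-r-6$ prime factors. By Lemma \ref{count}(ii),
\begin{equation}\label{mass}
\sum_{\pi\mid g^L-1}\frac1{e(\pi)}\ge\frac1D\sum_{e\mid L}\frac{\varphi(e)}e
=\frac1D\prod_{\ell\mid L}\Big(2-\frac1\ell\Big)\ge2^{-h^2}\Big(\frac32\Big)^{2^h-r-6}.
\end{equation}

Let $\mathcal Q$ be the set of primes that divide $g^L-1$ and divide no member of $\mathcal C$. Then (b) holds. Restricting the sum in \eqref{mass} to $\mathcal Q$ lowers it by at most $\sum_{c\in\mathcal C}\deg c$, which does not depend on $h$. On the other hand,
$$\log L\le D\log q\le 2^{h^2}\log q .$$
Hence (c) holds once $h$ is large enough, and Theorem \ref{main} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
We may assume that $r\ge1$. Apply Theorem \ref{main}(i) with $\mathcal C=\{1\}$ and with $r+1$ in place of $r$.
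\end{proof}

\begin{proof}[Proof of Corollary \ref{cordigit}]
Apply Theorem \ref{main} with $r=2$ and with $\mathcal C$ the set of nonzero polynomials of degree less than $\delta$. By \eqref{ppt}, the resulting class contains a positive proportion of the primes of each large degree $n$.

Let $f$ be one of these primes, with $n>\delta$. Changing one digit replaces $f$ by $f-cg^k$ for some $c\in\mathcal C$ and $k\ge0$. This polynomial is nonzero, since $f$ is irreducible of degree greater than $\delta$. It has at least two distinct prime factors, so it is reducible.
\end{proof}

\section{Proof of Theorem \ref{zero}}\label{seczero}

We use the following consequence of the main theorem of Balister and Walker Mackay.

\begin{lemma}[\cite{BWM}]\label{multiple}
For every $s\ge1$ there is a number $M(s)$ with the following property. In any finite family of residue classes of $\mathbb Z$ in which each modulus occurs at most $s$ times, some integer lies in at most $M(s)$ of the classes.
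\end{lemma}

Let $\delta=\deg g$ and $s=\delta[K:\mathbb Q]$. Suppose that $g$ has finite order $e$ modulo a prime $\pi$ of $K[t]$. Then $\pi\mid\Phi_e(g)$. Also, the field $K[t]/(\pi)$ contains a primitive $e$th root of unity, so $\deg\pi\ge\varphi(e)/[K:\mathbb Q]$. Hence there are at most $s$ such primes for each $e$.

Let a class $a\pmod m$ be given. Let $\mathcal S$ be the set of primes $\pi\mid m$, $\pi\nmid g$, that divide $a-g^k$ for at least two values of $k\ge0$. For $\pi\in\mathcal S$, the order of $g$ modulo $\pi$ is finite, and these values of $k$ form one residue class modulo that order.

By Lemma \ref{multiple} and periodicity, there are arbitrarily large $k$ for which at most $M(s)$ members of $\mathcal S$ divide $a-g^k$. Take such a $k$ so large that no other prime $\pi\mid m$ with $\pi\nmid g$ divides $a-g^k$. Then $w=(a-g^k,m)$ satisfies
$$\omega(w)\le M(s)+\delta .$$

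The polynomials $b=(a-g^k)/w$ and $m'=m/w$ are coprime. We choose $\lambda\in K$ with $\omega(b+\lambda m')\le1$. This is clearly possible if $b$ and $m'$ are both constant. Otherwise $b+Xm'$ is irreducible in $K[t,X]$ and has positive degree in $t$, so Hilbert's irreducibility theorem supplies $\lambda$.

Put $u=w(b+\lambda m')$. Then
$$g^k+u=a+\lambda m,\qquad \omega(u)\le M(s)+\delta+1 .$$
Thus Theorem \ref{zero} holds with $r_0=M(s)+\delta+1$. \qed

\section{Proofs of Theorems \ref{asym} and \ref{size} and their corollaries}\label{secsize}

We first show that primes of large degree contribute little to $B(n)$.

\begin{lemma}\label{tail}
Let $T\ge1$. Let $\mathcal S$ be a set of primes not dividing $g$, each of degree at least $T$, whose degrees sum to at most $n$. Then
$$\sum_{\pi\in\mathcal S}\frac1{e(\pi)}\le\frac{2\sqrt{\delta n}}T .$$
\end{lemma}

\begin{proof}
Put $Y=\sqrt{n/\delta}$. By Lemma \ref{count}(i), at most $\delta e/T$ members of $\mathcal S$ have $e(\pi)=e$. So the members with $e(\pi)\le Y$ contribute at most $\delta Y/T$. Since $|\mathcal S|\le n/T$, the others contribute at most $n/(TY)$. Each of these bounds equals $\sqrt{\delta n}/T$.
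\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
Lemma \ref{tail} with $T=1$ gives $B(n)\le2\sqrt{\delta n}$.

Next we bound $R(n)$ from above. Let $a\pmod m$ be a reduced class with $\deg m\le n$, and consider exponents $k\ge1$. A common prime factor of $m$ and $g$ never divides $a-g^k$. Any other prime $\pi\mid m$ divides $a-g^k$ for at most one class of $k$ modulo $e(\pi)$. Averaging over a common period, we find a $k$ for which $w=(a-g^k,m)$ satisfies $\omega(w)\le B(n)$.

By \eqref{ppt}, there is a prime $\pi_0\equiv(a-g^k)/w\pmod{m/w}$. Then $f=g^k+w\pi_0$ is congruent to $a$ modulo $m$, and $\omega(f-g^k)\le B(n)+1$. Therefore $R(n)\le B(n)+1$.

For the lower bound, take a set $\mathcal S$ that attains the maximum in the definition of $B(n)$. Put $T=n^{1/8}$, and let $\mathcal S'$ consist of the members of $\mathcal S$ of degree less than $T$. By Lemma \ref{tail},
\begin{equation}\label{mu}
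\mu:=\sum_{\pi\in\mathcal S'}\frac1{e(\pi)}\ge B(n)-2\sqrt\delta\,n^{3/8}.
\end{equation}
If $\mathcal S'$ is empty, the required bound follows from \eqref{mu} and $R(n)\ge0$. So assume that $\mu>0$. For $\pi\in\mathcal S'$, the order $e(\pi)$ divides $q^{\deg\pi}-1$, and hence divides
$$N=\prod_{1\le d<T}(q^d-1)\le q^{T^2}.$$

Choose $k_\pi\in\{0,\dots,e(\pi)-1\}$ uniformly and independently for $\pi\in\mathcal S'$. For $k\in\mathbb Z/N\mathbb Z$, let $X_k$ count the $\pi\in\mathcal S'$ with $k\equiv k_\pi\pmod{e(\pi)}$. Then $\mathbb EX_k=\mu$. Put
$$v=\sqrt{2\mu(1+T^2\log q)} .$$
Since $\mu\le2\sqrt{\delta n}$, we have $v\ll n^{3/8}$. By Lemma \ref{chernoff},
$$\mathbb P(X_k\le\mu-v)\le\exp(-1-T^2\log q)<\frac1N .$$
So the $k_\pi$ can be fixed with $X_k>\mu-v$ for every $k$.

Let $m=\prod_{\pi\in\mathcal S'}\pi$, and choose $a$ with $a\equiv g^{k_\pi}\pmod\pi$ for each $\pi\in\mathcal S'$. This class is reduced, and $\deg m\le n$. Every $f$ in it satisfies $\omega(f-g^k)\ge X_k$ for all $k\ge0$. By \eqref{mu},
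$$R(n)\ge\mu-v\ge B(n)-O(n^{3/8}),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
Fix $\beta$ with $0<\beta<1-\theta$, and then $A$ with
\begin{equation}\label{A}
\frac1{1-\beta}<A<\frac1\theta .
\end{equation}
For large $n$, put
$$x=(n/\delta)^{1/(1+\beta)},\qquad y=(\log x)^A,\qquad j=\Big\lfloor\frac{\log x}{\log y}\Big\rfloor .$$
Let $\mathcal L$ be the set of rational primes $\ell\le y$, $\ell\ne p$, such that $\ell-1$ has no prime factor exceeding $y^\theta$. Since $\theta$ is admissible, $|\mathcal L|\ge y^{1-o(1)}$. Also $j\le y^{1/A}$ and $x/y<y^j\le x$. Hence
$$\binom{|\mathcal L|}{j}\ge\Big(\frac{|\mathcal L|}j\Big)^j\ge x^{1-1/A-o(1)} .$$
By \eqref{A}, we have $1-1/A>\beta$. So we can choose a set $\mathcal E$ of exactly $\lfloor x^\beta\rfloor$ integers, each a product of $j$ distinct members of $\mathcal L$. Every $e\in\mathcal E$ satisfies
\begin{equation}\label{phi}
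e\le x,\qquad\frac{\varphi(e)}e\ge\prod_{i=2}^{j+1}\Big(1-\frac1i\Big)=\frac1{j+1}.
\end{equation}

Let $D$ be the least common multiple of the numbers $\ell-1$ with $\ell\in\mathcal L$. It is a product of at most $y^\theta$ prime powers, each at most $y$. By \eqref{A},
$$\log D\le y^\theta\log y=o(\log x).$$
Every $e\in\mathcal E$ is squarefree and prime to $q$, so it divides $q^D-1$ by Fermat's theorem.

Let $\mathcal S$ be the set of primes $\pi\nmid g$ with $e(\pi)\in\mathcal E$. By Lemma \ref{count}(i), their degrees sum to at most $\delta x^{1+\beta}=n$. By Lemma \ref{count}(ii) and \eqref{phi},
$$B(n)\ge\sum_{e\in\mathcal E}\frac{\varphi(e)}{De}\ge\frac{\lfloor x^\beta\rfloor}{D(j+1)}=n^{\beta/(1+\beta)-o(1)} .$$
The theorem follows on letting $\beta$ tend to $1-\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corsize}]
For $\theta=0.2961$ we have
$$\frac{1-\theta}{2-\theta}>0.4131>\frac38 .$$
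So $B(n)\ge n^{0.4131}$ for large $n$, by Theorem \ref{size}. Theorem \ref{asym} now gives $R(n)\sim B(n)$ and both bounds for $R(n)$.

It also gives $R(\lfloor n/3\rfloor)\ge n^{0.413}$ for large $n$. Take a reduced class with $\deg m\le n/3$ that attains $R(\lfloor n/3\rfloor)$. The main term in \eqref{ppt} is at least $q^{2n/3}/n$, and the error term is $O(nq^{n/2})$. Hence this class contains a prime of degree $n$ when $n$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corsharp}]
Letting $\theta\to0$ in Theorem \ref{size} gives $B(n)\ge n^{1/2-o(1)}$. By Theorem \ref{asym}, $R(n)=n^{1/2+o(1)}$. The second formulation is equivalent to this because $R$ is nondecreasing.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} R. C. Baker and G. Harman, Shifted primes without large prime factors, Acta Arith. 83 (1998), 331--361.

\bibitem{BBMST} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and M. Tiba, On the Erd\H os covering problem: the density of the uncovered set, Invent. Math. 228 (2022), 377--414.

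\bibitem{BWM} P. Balister and T. Walker Mackay, Multiple coverings of the integers by arithmetic progressions, arXiv:2611.36338.

\bibitem{Chen} Y.-G. Chen, On integers of the forms $k^r-2^n$ and $k^r2^n+1$, J. Number Theory 98 (2003), 310--319.

\bibitem{Erdos1935} P. Erd\H os, On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\varphi$-function, Quart. J. Math. 6 (1935), 205--213.

\bibitem{Erdos1950} P. Erd\H os, On integers of the form $2^k+p$ and some related problems, Summa Brasil. Math. 2 (1950), 113--123.

\bibitem{FFK} M. Filaseta, C. Finch and M. Kozek, On powers associated with Sierpi\'nski numbers, Riesel numbers and Polignac's conjecture, J. Number Theory 128 (2008), 1916--1940.

\bibitem{FM} M. Filaseta and M. J. Mossinghoff, The distance to an irreducible polynomial, II, Math. Comp. 81 (2012), 1571--1585.

\bibitem{FS} M. Filaseta and J. Southwick, Primes that become composite after changing an arbitrary digit, Math. Comp. 90 (2021), 979--993.

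\bibitem{GS} A. Granville and K. Soundararajan, A binary additive problem of Erd\H os and the order of $2$ mod $p^2$, Ramanujan J. 2 (1998), 283--298.

\bibitem{Hough} B. Hough, Solution of the minimum modulus problem for covering systems, Ann. of Math. 181 (2015), 361--382.

\bibitem{MRS} M. R. Murty, M. Rosen and J. H. Silverman, Variations on a theme of Romanoff, Internat. J. Math. 7 (1996), 373--391.

\bibitem{OpenAI} OpenAI, Weighted dilation graphs, smooth shifted primes and totient fibers, preprint, 2026, github.com/openai/math.

\bibitem{Romanoff} N. P. Romanoff, \"Uber einige S\"atze der additiven Zahlentheorie, Math. Ann. 109 (1934), 668--678.

\bibitem{Rosen} M. Rosen, Number Theory in Function Fields, Graduate Texts in Mathematics 210, Springer, 2002.

\bibitem{SW} I. E. Shparlinski and A. J. Weingartner, An explicit polynomial analogue of Romanoff's theorem, Finite Fields Appl. 44 (2017), 22--33.

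\bibitem{WuSun} K.-J. Wu and Z.-W. Sun, Covers of the integers with odd moduli and their applications to the forms $x^m-2^n$ and $x^2-F_{3n}/2$, Math. Comp. 78 (2009), 1853--1866.

\bibitem{Zsig} K. Zsigmondy, Zur Theorie der Potenzreste, Monatsh. Math. Phys. 3 (1892), 265--284.

\end{thebibliography}

\end{document}
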